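# A short proof of Dirksen's Itô isomorphism for $L^q$-valued Poisson integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dirksen determined the $p$-th moments of $L^q$-valued compensated Poisson integrals up to constants. The answer takes six forms, depending on the order of $p$, $q$ and $2$. We prove one proposition that derives all six, in both directions, from the case $p=q$. Applied twice, with Fubini's theorem in between, it deduces Dirksen's theorem from the scalar Itô isometry. The same proposition reduces the noncommutative theorem to its diagonal case, which we also prove.

## 1. The theorem

Let $(J,\nu)$ be a $\sigma$-finite measure space. Let $N$ be a Poisson random measure on $\mathbb R_+\times J$ with intensity $\mu=dt\otimes\nu$. We assume that $N$ is adapted to a filtration $(\mathcal F_t)$ and that its increments after time $t$ are independent of $\mathcal F_t$. Put $\tilde N=N-\mu$.

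A *simple adapted process* with values in a Banach space $X$ is a finite sum of terms $\eta\,1_{(t_0,t_1]\times C}\,x$, where $\eta$ is bounded and $\mathcal F_{t_0}$-measurable, $\nu(C)<\infty$ and $x\in X$.

Let $X=L^q(S)$, where $(S,m)$ is any measure space. For $1\le p,q<\infty$ put
$$\mathcal S=L^p(\Omega;L^q(S;L^2(\mu))),\qquad \mathcal D_r=L^p(\Omega;L^r(\mu;X)),$$
and
$$
\mathcal I_{p,q}=\begin{cases}
\mathcal S\cap\mathcal D_q\cap\mathcal D_p, & 2\le q\le p,\\
\mathcal S\cap(\mathcal D_q+\mathcal D_p), & 2\le p\le q,\\
(\mathcal S\cap\mathcal D_q)+\mathcal D_p, & p<2\le q,\\
(\mathcal S+\mathcal D_q)\cap\mathcal D_p, & q<2\le p,\\
\mathcal S+(\mathcal D_q\cap\mathcal D_p), & q\le p\le 2,\\
\mathcal S+\mathcal D_q+\mathcal D_p, & p\le q\le 2.
\end{cases}
$$
An intersection carries the maximum of the norms. A sum carries the usual infimum over all decompositions, adapted or not.

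**Theorem 1** (Dirksen [4, Theorem 1.1], for $p>1$). *Let $1\le p<\infty$ and $1<q<\infty$. For every simple adapted $L^q(S)$-valued process $F$, every $T>0$ and every measurable $B\subset J$,*
$$\Big(\mathbb E\sup_{t\le T}\Big\|\int_{(0,t]\times B}F\,d\tilde N\Big\|^p\Big)^{1/p}\simeq_{p,q}\|F1_{(0,T]\times B}\|_{\mathcal I_{p,q}}.\tag{1}$$
*The inequality $\lesssim$ also holds for $q=1$.*

Now let $X=L^q(\mathcal M)$, where $\mathcal M$ is a von Neumann algebra with a normal semifinite faithful trace $\operatorname{tr}$. Let $\mathcal S_c$ and $\mathcal S_r$ be the $L^p(\Omega)$-spaces built on the column and row norms
$$R_c(f)=\Big\|\Big(\int f^*f\,d\mu\Big)^{1/2}\Big\|_{X},\qquad R_r(f)=R_c(f^*).$$

**Theorem 2** (Dirksen [4, Theorem 7.1], for $p>1$). *Let $1\le p<\infty$ and $1<q<\infty$. Then (1) holds for $X=L^q(\mathcal M)$, with $\mathcal S=\mathcal S_c\cap\mathcal S_r$ if $q\ge2$ and $\mathcal S=\mathcal S_c+\mathcal S_r$ if $q\le2$.*

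### Previous proofs

The scalar estimates go back to Novikov [12].

Dirksen [4] reduces (1) to sums of independent variables by decoupling. He then proves $L^q$-valued Rosenthal inequalities, using type and cotype and the inequalities of Khintchine, Kahane, Rosenthal and Hoffmann-Jørgensen. The six regimes are treated separately, first for sums and then for integrals. The lower bounds come from duality.

Marinelli [9] gave a second proof of the upper bounds for classical $L^q$-spaces, allowing general random measures. It uses Novikov's inequalities, an $L^q$-valued Burkholder–Davis–Gundy inequality and Lenglart's inequality. It also proceeds regime by regime. Two regimes need inductions over dyadic ranges of exponents, one needs duality, and one needs a Davis decomposition and extrapolation. For the lower bounds it refers to the duality in [4].

Dirksen and Yaroslavtsev [5] proved two-sided bounds for more general random measures, starting from the Rosenthal inequalities of [4]. Yaroslavtsev [14] proved two-sided bounds in all UMD spaces, but in terms of $N$ itself rather than its intensity.

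### What is new

Our contribution is the proof, which rests on two observations.

1. For fixed $q$, the deterministic norms behind $\mathcal I_{p,q}$ all differ from the one for $p=q$ by at most $2\|f\|_\infty$. On the large values of $f$, they behave like the norm of $L^1\cap L^p$ (Lemma 3).
2. Cutting an integrand at a multiple of its own running norm separates small from large values in a predictable way. The pieces of a non-adapted decomposition therefore never have to be integrated.

These give a single proposition that changes the moment from $q$ to any $p$, for upper and lower bounds alike. Theorem 1 then follows along this path of exponent pairs:
$$(2,2)\ \xrightarrow{\ \text{Proposition 6}\ }\ (q,2)\ \xrightarrow{\ \text{Fubini}\ }\ (q,q)\ \xrightarrow{\ \text{Proposition 6}\ }\ (p,q).$$
The first two stages are scalar.

The only martingale results quoted for Theorem 1 are the compensation formula, the scalar Itô isometry and Doob's inequality. We use no decoupling, UMD property, duality, type or cotype, and no inequality of Khintchine, Rosenthal or Burkholder–Davis–Gundy. The regimes are distinguished only in an elementary lemma about norms. The case $q=1$ and the additional endpoint $p=1$ need no separate argument. For Theorem 2 we use decoupling, type and the noncommutative Khintchine inequality, as [4] does, but only for $p=q$.

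The underlying techniques are classical: Davis's decomposition [3] and the good-$\lambda$ method of Burkholder and Gundy (see [1]). Integrating scalar estimates over $S$ when $p=q$ appears in [9, 10]. Cox and Veraar [2] combine extrapolation with Fubini's theorem to prove decoupling inequalities.

## 2. Setup

Replace $B$ by its intersection with the finitely many sets $C$ occurring in $F$, taken together. Then $E=(0,T]\times B$ has finite measure. Restriction to $E$ decreases all the norms above, so we work on $E$ throughout. None of the constants in $\lesssim$ will depend on $E$. After discarding a null set, $N$ has finitely many atoms in $E$, at distinct times.

An *integrand* is a bounded predictable map $F:\Omega\times E\to X$ with values in a finite-dimensional subspace. This class contains the simple adapted processes and is stable under multiplication by indicators of predictable sets. Define, path by path,
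$$F^t=F1_{(0,t]},\qquad M_t(F)=\int F^t\,dN-\int F^t\,d\mu,\qquad M^*(F)=\sup_{t\le T}\|M_t(F)\|.$$
All moments of $M^*(F)$ are finite. For a real random variable, $\|\cdot\|_p$ denotes the norm in $L^p(\Omega)$.

The compensation formula says that
$$\mathbb E\int h\,dN=\mathbb E\int h\,d\mu\qquad\text{for predictable }h\ge0.\tag{2}$$
For a scalar integrand $F$, the process $M(F)$ is a martingale, and the Itô isometry says that $\mathbb E|M_T(F)|^2=\mathbb E\int|F|^2d\mu$.

For compatible Banach spaces $Y_0,Y_1$ and $1\le r<\infty$, we have
$$L^r(Y_0\cap Y_1)=L^r(Y_0)\cap L^r(Y_1),\qquad L^r(Y_0+Y_1)=L^r(Y_0)+L^r(Y_1),\tag{3}$$
with norms equivalent within a factor $2$. Only the inclusion $\subset$ for sums needs a comment: split each value of a simple function almost optimally, and use density.

## 3. The norms

For $f\in L^1(E;X)$, with $X=L^q(S)$, put
$$D_r(f)=\|f\|_{L^r(E;X)},\qquad R(f)=\Big\|\Big(\int|f|^2d\mu\Big)^{1/2}\Big\|_{X}.$$
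Norms may take the value $\infty$. Write
$$\alpha\vee\beta=\max(\alpha,\beta),\qquad(\alpha\,\square\,\beta)(f)=\inf_{f=g+h}\big(\alpha(g)+\beta(h)\big)$$
for the intersection norm and the sum norm. Note that $\alpha\,\square\,\alpha=\alpha$. By Hölder's inequality, $D_r\le D_{r_0}\vee D_{r_1}$ whenever $r_0\le r\le r_1\le\infty$.

Call a norm $\alpha$ *monotone* if $\alpha(1_\Gamma f)\le\alpha(f)$ for all measurable $\Gamma\subset E$. In Sections 3–5 we use only the following properties of $R$:
$$R\text{ is monotone},\qquad R\le D_2\ \text{ if }q\ge2,\qquad R\ge D_2\ \text{ if }q\le2.\tag{4}$$
The last two are Minkowski's inequality. Define the *diagonal norm*
$$A=R\vee D_q\quad(q\ge2),\qquad A=R\,\square\,D_q\quad(q\le2).$$
In both cases, (4) gives $D_2\,\square\,D_q\le A\le D_2\vee D_q$.

Define $I=I_{p,q}$ by the third column below. The last two columns follow at once from these bounds on $A$ and from (4). Where the ranges overlap, all that follows holds for either choice.

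| Case | Range | $I$ | $I$ is at least | $I$ is at most |
|---|---|---|---|---|
| (i) | $p\ge\max(2,q)$ | $A\vee D_p$ | $D_p$ | $D_2\vee D_q\vee D_p$ |
| (ii) | $p\le\min(2,q)$ | $A\,\square\,D_p$ | $D_2\,\square\,D_q\,\square\,D_p$ | $D_p$ |
| (iii) | $2\le p\le q$ | $R\vee(D_q\,\square\,D_p)$ | $D_q\,\square\,D_p$ | $D_2\vee D_p$ |
| (iv) | $q\le p\le2$ | $R\,\square\,(D_q\vee D_p)$ | $D_2\,\square\,D_p$ | $D_q\vee D_p$ |

In particular $I_{q,q}=A$. Every norm that occurs as a summand dominates some $D_r$, so no decompositions are lost by working in $L^1(E;X)$. By (3),
$$\|F\|_{\mathcal I_{p,q}}\simeq\|I(F)\|_p.$$
Thus **we must prove that $\|M^*(F)\|_p\simeq\|I(F)\|_p$.** Put $\Lambda=D_1\vee D_p$.

**Lemma 3.** *Let $1\le p,q<\infty$.*

- (a) *$I$ is monotone and $I\le\Lambda$.*
- (b) *If $I(f)\le u$, then $\Lambda(f1_{\{\|f\|>3u\}})\le3u$.*
- (c) *$I\le A+2D_\infty$ and $A\le I+2D_\infty$.*

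*Proof.* (a) The operations $\vee$ and $\square$ preserve monotonicity. All exponents in the last column lie in $[1,p]$.

(b) By monotone convergence we may assume $I(f)<u$, and by scaling $u=1$. All exponents in the fourth column lie in $[p,\infty)$. So we can write $f=f_1+f_2+f_3$ with $\sum_iD_{r_i}(f_i)<1$ and $p\le r_i<\infty$.

Where $\|f\|>3$, the largest $\|f_i\|$ is at least $\|f\|/3>1$. Hence, for $r=1$ and $r=p$,
$$\int_{\{\|f\|>3\}}(\|f\|/3)^r\,d\mu\le\sum_i\int\|f_i\|^{r_i}d\mu\le1.$$

(c) We use the following rule:
$$\text{if $\alpha$ is monotone and }\beta\le D_r\vee D_\infty,\text{ then }\quad\alpha\,\square\,\beta\le(\alpha\,\square\,D_r)+D_\infty.$$
To prove it, let $f=g+h$ and replace $(g,h)$ by $(0,f)$ on the set $\{\|h\|>\|f\|\}$. Neither $\alpha(g)$ nor $D_r(h)$ increases, and afterwards $\beta(h)\le D_r(h)+D_\infty(f)$.

The rule gives (c) in each case:

- (i) $A\le I$, and $D_p=D_p\,\square\,D_p\le(D_p\,\square\,D_q)+D_\infty\le(D_2\,\square\,D_q)+2D_\infty\le A+2D_\infty$.
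- (ii) Here $A\le D_2\vee D_q\le D_p\vee D_\infty$, so $I\le A=A\,\square\,A\le I+D_\infty$.
- (iii) $I\le A$, and $D_q=D_q\,\square\,D_q\le(D_q\,\square\,D_p)+D_\infty$.
- (iv) Here $D_q\vee D_p\le D_q\vee D_\infty$, so $A\le I\le A+D_\infty$. ∎

By (a), $I$ is continuous on $L^p(E;X)$. So for every integrand $F$, the process $t\mapsto I(F^t)$ is adapted, bounded, continuous and nondecreasing, and it starts at $0$. The same holds for $A=I_{q,q}$.

## 4. Two classical lemmas

The first lemma handles large values of the integrand, and the second handles small values. Both are versions of standard arguments (see [1]), and we prove them in full.

**Lemma 4.** *For $1\le p<\infty$ and every integrand $H$,*
$$\|M^*(H)\|_p\lesssim_p\|\Lambda(H)\|_p\simeq_p\Big\|\int\|H\|\,dN\Big\|_p.$$

*Proof.* Put $h=\|H\|$ and
$$U_t=\int h1_{(0,t]}\,dN,\qquad V_t=\int h1_{(0,t]}\,d\mu.$$
Write $U=U_T$ and $V=V_T=D_1(H)$. The processes $V_t$ and $U_{t-}$ are predictable, so (2) gives
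$$
\begin{aligned}
\mathbb E\,D_p(H)^p&=\mathbb E\int h^p\,dN\le\mathbb E\,U^p,\\
\mathbb E\,V^p&=p\,\mathbb E\int V_t^{p-1}h\,d\mu=p\,\mathbb E\int V_t^{p-1}h\,dN\le p\,\mathbb E[V^{p-1}U],\\
\mathbb E\,U^p&=\mathbb E\int\big((U_{t-}+h)^p-U_{t-}^p\big)\,d\mu\le p2^{p-1}\,\mathbb E\big[U^{p-1}V+D_p(H)^p\big].
\end{aligned}
$$
By Hölder's inequality these imply, in turn,
$$\|D_p(H)\|_p\le\|U\|_p,\qquad\|V\|_p\le p\|U\|_p,\qquad\|U\|_p\le p2^{p-1}\big(\|V\|_p+\|D_p(H)\|_p\big).$$
Finally, $M^*(H)\le U+V$. ∎

**Lemma 5.** *Let $1\le p,q<\infty$, and let $(a,b)$ be $(M^*,A)$ or $(A,M^*)$. Suppose that $\|a(F)\|_q\le K\|b(F)\|_q$ for all integrands $F$. Let $G$ be an integrand and $W$ a random variable with $\|G\|\le W$ everywhere on $\Omega\times E$. Then*
$$\|a(G)\|_p\lesssim_{p,q,K}\|b(G)+W\|_p.$$

*Proof.* Put $\xi=b(G)+W$. Choose $\delta\in(0,1)$ so that $\varepsilon:=(4K\delta)^q\le3^{-p}/2$. Fix $\lambda>0$ and let $F=G1_{\{\|G\|\le\delta\lambda\}}$.

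Both $a$ and $b$ are seminorms path by path. The processes $a(F^t)$ and $b(F^t)$ are adapted, right-continuous and nondecreasing. They start at $0$ and have jumps of size at most $\delta\lambda$. Define stopping times, with $\inf\emptyset=T$, by
$$\sigma=\inf\{t\le T:a(F^t)\ge\lambda\},\qquad\tau=\inf\{t\le T:b(F^t)\ge\delta\lambda\}.$$
Then $a(F^\sigma)\le2\lambda$ and $b(F^\tau)\le2\delta\lambda$.

The integrand $F'=F^\tau-F^{\min(\sigma,\tau)}$ vanishes when $a(F)<\lambda$, since then $\sigma=T$. Hence $b(F')\le4\delta\lambda\,1_{\{a(F)\ge\lambda\}}$. The hypothesis and Chebyshev's inequality give
$$\mathbb P(a(F')\ge\lambda)\le\varepsilon\,\mathbb P(a(F)\ge\lambda).$$
On the event $\{\xi<\delta\lambda\}$ we have $F=G$ and $\tau=T$, so $a(F')\ge a(G)-2\lambda$. Therefore
$$
\begin{aligned}
\mathbb P(a(G)\ge3\lambda)&\le\mathbb P(\xi\ge\delta\lambda)+\varepsilon\,\mathbb P(a(F)\ge\lambda)\\
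&\le2\,\mathbb P(\xi\ge\delta\lambda)+\varepsilon\,\mathbb P(a(G)\ge\lambda).
\end{aligned}
$$
Integrating against $p\lambda^{p-1}d\lambda$ yields
$$3^{-p}\,\mathbb E\,a(G)^p\le2\delta^{-p}\,\mathbb E\,\xi^p+\varepsilon\,\mathbb E\,a(G)^p.$$
The last term is finite and can be absorbed on the left. ∎

## 5. Changing the moment

**Proposition 6.** *Let $1\le p,q<\infty$. Each inequality below is understood to hold for all $X$-valued integrands $F$.*

1. *If $\|M^*(F)\|_q\le K\|A(F)\|_q$, then $\|M^*(F)\|_p\lesssim_{p,q,K}\|I(F)\|_p$.*
2. *If $\|A(F)\|_q\le K\|M^*(F)\|_q$, then $\|I(F)\|_p\lesssim_{p,q,K}\|M^*(F)\|_p$.*

*Proof of 1.* The running norm $\ell_t=I(F^t)$ is continuous and adapted, hence predictable. Split $F$ into the integrands
$$G=F1_{\{\|F\|\le6\ell\}},\qquad H=F1_{\{\|F\|>6\ell\}}.$$
We have $\|G\|\le6I(F)$. By Lemma 3(a) and (c),
$$A(G)\le I(G)+2D_\infty(G)\le13\,I(F).$$
So Lemma 5 gives $\|M^*(G)\|_p\lesssim\|I(F)\|_p$.

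To estimate $H$, fix $\omega$. Since $\ell$ is continuous and nondecreasing,
$$I(F1_{\{\ell\le u\}})\le u\qquad\text{for every }u\ge0.$$
Lemma 3(b) with $u=0$ shows that $F=0$ almost everywhere on $\{\ell=0\}$. On $\{u/2<\ell\le u\}$, the function $H$ vanishes unless $\|F\|>3u$. Applying Lemma 3(b) to $F1_{\{\ell\le u\}}$ therefore gives
$$\Lambda\big(H1_{\{u/2<\ell\le u\}}\big)\le3u.$$
Sum over $u=2^{-k}I(F)$, $k\ge0$, to get $\Lambda(H)\le6I(F)$. By Lemma 4, $\|M^*(H)\|_p\lesssim\|I(F)\|_p$. Adding the bounds for $G$ and $H$ proves part 1.

*Proof of 2.* Let $\kappa_t$ be the largest norm of a jump of $M(F)$ strictly before time $t$, or $0$ if there is none. This process is left-continuous and adapted, hence predictable. Following Davis, put
$$G=F1_{\{\|F\|\le2\kappa\}},\qquad H=F1_{\{\|F\|>2\kappa\}}.$$
Every jump of $M(F)$ has norm at most $2M^*(F)$, so $\|G\|\le4M^*(F)$.

The nonzero terms of the finite sum $\int\|H\|\,dN$ are norms of jumps of $M(F)$, and each is more than twice the previous one. Hence $\int\|H\|\,dN\le4M^*(F)$, and Lemma 4 gives
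$$\|M^*(H)\|_p+\|\Lambda(H)\|_p\lesssim\|M^*(F)\|_p.$$
Since $M^*(G)\le M^*(F)+M^*(H)$, Lemma 5 now gives $\|A(G)\|_p\lesssim\|M^*(F)\|_p$. Finally, by Lemma 3(a) and (c),
$$I(F)\le I(G)+I(H)\le A(G)+8M^*(F)+\Lambda(H).$$
Taking $L^p(\Omega)$-norms proves part 2. ∎

## 6. Proof of Theorem 1

Let $1\le p,q<\infty$.

**Step 1: scalars.** Regard the scalar field as $L^2$ of a one-point space. Its diagonal norm is $D_2$. The Itô isometry and Doob's inequality give $\|M^*(F)\|_2\simeq\|D_2(F)\|_2$. Proposition 6, with $(q,2)$ in place of $(p,q)$, yields
$$\mathbb E\,M^*(F)^q\simeq_q\mathbb E\|F\|_Y^q\tag{5}$$
for all scalar integrands. Here $Y=L^2(E)\cap L^q(E)$ if $q\ge2$, and $Y=L^2(E)+L^q(E)$ if $q\le2$.

**Step 2: the diagonal.** An $L^q(S)$-valued integrand is a finite sum $F=\sum_kF_kx_k$, with scalar integrands $F_k$ and $x_k\in L^q(S)$. The $x_k$ vanish outside a $\sigma$-finite set, so Fubini's theorem applies. Apply (5) to $\sum_kF_kx_k(s)$ and integrate over $s\in S$:
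$$\mathbb E\int_S\sup_{t\le T}|M_t(F)(s)|^q\,dm(s)\simeq_q\mathbb E\|F\|_{L^q(S;Y)}^q\simeq_q\mathbb E\,A(F)^q.$$
The last equivalence is (3), because $R$ and $D_q$ are the norms of $L^q(S;L^2(E))$ and $L^q(S;L^q(E))$.

The left-hand side is at least $\mathbb E\,M^*(F)^q$. If $q>1$, Doob's inequality for each $s$ shows that it is at most $(\frac q{q-1})^q\,\mathbb E\|M_T(F)\|^q$. Thus
$$\|M^*(F)\|_q\lesssim_q\|A(F)\|_q\quad(q\ge1),\qquad\|A(F)\|_q\lesssim_q\|M^*(F)\|_q\quad(q>1).$$

**Step 3: all moments.** Apply Proposition 6 with $X=L^q(S)$. This gives the upper bound in (1) for $q\ge1$ and the lower bound for $q>1$. ∎

## 7. Proof of Theorem 2

Let $X=L^q(\mathcal M)$ with $1<q<\infty$. Put $R=R_c\vee R_r$ if $q\ge2$, and $R=R_c\,\square\,R_r$ if $q\le2$. We use three standard facts, all of which predate [4].

**(N1) Column and row spaces** [6, Chapter 2]. Over any measure space, contractions of $L^2$ act contractively for $R_c$ and $R_r$. Both norms are at most $D_2$ if $q\ge2$, and at least $D_2$ if $q\le2$. Under the pairing $\int\operatorname{tr}(fg)\,d\mu$, the duals of $R_c$ and $R_r$ are the norms $R_r$ and $R_c$ for the conjugate exponent $q'$.

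**(N2) Type and Khintchine inequalities** [8, 13]. For independent random signs $\epsilon_i$ and finitely many $x_i\in L^r(\mathcal M)$,
$$\Big(\mathbb E\Big\|\sum_i\epsilon_ix_i\Big\|_{L^r}^r\Big)^{1/r}\lesssim_r\begin{cases}\big(\sum_i\|x_i\|_{L^r}^r\big)^{1/r},&1\le r\le2,\\[2pt]\big\|(\sum_ix_i^2)^{1/2}\big\|_{L^r},&2\le r<\infty,\ x_i=x_i^*.\end{cases}$$

**(N3) Decoupling.** The space $X$ is UMD [13]. So the decoupling theorem of McConnell [11] and Hitczenko applies: if $F$ is simple and adapted, and $N'$ is a copy of $N$ independent of $(F,N)$, then
$$\mathbb E\Big\|\int F\,d\tilde N\Big\|^q\simeq_q\mathbb E\Big\|\int F\,d\tilde N'\Big\|^q.$$

By (N1), the norm $R$ satisfies (4), so Sections 3–5 apply unchanged. It remains to prove the diagonal case.

The next lemma is the Poisson form of an inequality of Junge and Xu [7]. Its quadratic-inequality step is adapted from [4, Section 5]. Write $\|\cdot\|_{(r)}$ for the norm of $L^r(\Omega;L^r(\mathcal M))$, and put $Z(f)=\int_Ef\,d\tilde N$.

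**Lemma 7.** *For deterministic, finitely valued $f:E\to X$, we have $\|Z(f)\|_{(q)}\simeq_qA(f)$.*

*Proof.* Fix a finite partition of $E$ on whose cells $f$ is constant. Averaging over the cells is contractive for $R_c$, $R_r$ and $D_q$. So sum norms and dual norms can be computed among functions that are constant on these cells, and we consider only such functions.

Conditionally on the atoms $e_i$ of $N+N'$, the integral $\int g\,d(N-N')$ has the law of $\sum_i\epsilon_ig(e_i)$. Jensen's inequality and (N2) therefore give, for $L^r(\mathcal M)$-valued $g$,
$$\|Z(g)\|_{(r)}\lesssim_r\begin{cases}\big(\int\|g\|_{L^r}^r\,d\mu\big)^{1/r},&1\le r\le2,\\[2pt]\big\|(\int g^2\,dN)^{1/2}\big\|_{(r)},&2\le r<\infty,\ g=g^*.\end{cases}\tag{6}$$
In the second line we replaced $N+N'$ by $N$, using the triangle inequality for $\|\cdot\|_{(r/2)}$.

*Upper bound for $q\le2$.* By (6), $\|Z(f)\|_{(q)}\lesssim D_q(f)$. By (N1), applied over $\Omega$,
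$$\|Z(f)\|_{(q)}\le\big(\mathbb E\|Z(f)\|_X^2\big)^{1/2}\le\big\|\big(\mathbb E[Z(f)^*Z(f)]\big)^{1/2}\big\|_X=R_c(f).$$
The same holds with $R_r$. Since $Z$ is linear, $\|Z(f)\|_{(q)}\lesssim A(f)$.

*Upper bound for $q\ge2$.* Since $A(f^*)=A(f)$, we may assume $f=f^*$. By (6), it suffices to bound the finite quantity $Q=\|(\int f^2dN)^{1/2}\|_{(q)}$. Writing $N=\mu+\tilde N$ gives
$$Q^2\le R(f)^2+\|Z(f^2)\|_{(q/2)}.$$
If $q\le4$, the last term is $\lesssim D_q(f)^2$ by (6).

If $q>4$, let $x_i$ be the values of $f$ at the atoms of $N$. Hölder's inequality for the product of the diagonal matrix and the column matrix with entries $x_i$ reads
$$\Big\|\Big(\sum_ix_i^4\Big)^{1/2}\Big\|_{L^{q/2}}\le\Big(\sum_i\|x_i\|_{L^q}^q\Big)^{1/q}\Big\|\Big(\sum_ix_i^2\Big)^{1/2}\Big\|_{L^q}.$$
Together with (6), the Cauchy–Schwarz inequality on $\Omega$ and (2), this gives $\|Z(f^2)\|_{(q/2)}\lesssim D_q(f)\,Q$.

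In either case $Q^2\lesssim A(f)^2+A(f)Q$, so $Q\lesssim A(f)$.

*Lower bound.* Duality exchanges $\vee$ and $\square$. So by (N1), the dual norm of $A$ is the diagonal norm $A'$ for $L^{q'}(\mathcal M)$. The upper bound for $q'$ gives
$$\Big|\int\operatorname{tr}(fg)\,d\mu\Big|=\big|\mathbb E\operatorname{tr}\big(Z(f)Z(g)\big)\big|\lesssim\|Z(f)\|_{(q)}\,A'(g).$$
Take the supremum over $g$ with $A'(g)\le1$. ∎

Let $F$ be simple and adapted. Doob's inequality, (N3), and Lemma 7 applied to each $F(\omega)$ give
$$\|M^*(F)\|_q\simeq_q\|A(F)\|_q.$$
By Lemmas 3(a) and 4, both sides are continuous for the norm of $L^q(\Omega\times E;X)$. Simple adapted processes are dense among integrands in that norm, so the equivalence holds for all integrands. Proposition 6 now gives Theorem 2. ∎
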